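\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tX}{{\widetilde{X}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}
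\title[Shibuta's algorithms for multiplier ideals]
{A direct proof of Shibuta's algorithms for multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shibuta's theorem, which computes the multiplier ideals of any polynomial ideal by elimination in a Weyl algebra.
The required Bernstein--Sato equations are constructed on a log resolution from Cartan's formula and Serre's vanishing theorem.
No Hodge theory, holonomicity, or existence theorem for $V$-filtrations or $b$-functions is used.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The singularities of an ideal $\fa=\langle f_1,\dots,f_r\rangle\subset\C[x_1,\dots,x_n]$ are reflected in its multiplier ideals.
Put $X=\C^n$, and take a log resolution $\pi:\tX\to X$ with $\fa\sO_\tX=\sO_\tX(-F)$.
For a real number $c\ge0$ one sets
\[
\J(\fa^c)=H^0\bigl(\tX,\sO_\tX(K_{\tX/X}-\lfloor cF\rfloor)\bigr).
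\]
These ideals decrease with $c$.
The values of $c$ at which they drop are the \emph{jumping coefficients}, and the first of these is the \emph{log canonical threshold} $\lct(\fa)$.

Bernstein--Sato polynomials give access to the same information without a resolution.
For one polynomial $f$, Kashiwara \cite{Ka} and Lichtin \cite{Li} located the possible roots of $b_f(-s)$.
Koll\'ar \cite{Ko} and Ein--Lazarsfeld--Smith--Varolin \cite{ELSV} showed that $\lct(f)$ and the other jumping coefficients in $(0,1]$ do occur as roots.
Using mixed Hodge modules, Budur--Saito \cite{BS} identified the multiplier ideals of $f$ with the ideals cut out by the Kashiwara--Malgrange $V$-filtration, and Budur--Musta\c{t}\u{a}--Saito \cite{BMS} did the same for any ideal.
Building on this and on Oaku's methods \cite{O}, Shibuta \cite{Sh} introduced polynomials $b^{(m)}_{\fa,g}(s)$ and obtained algorithms that produce generators of $\J(\fa^c)$.
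Berkesch--Leykin \cite{BL} later streamlined the computation.
In both papers, correctness rests on the theorem of \cite{BMS}.

There are ways around Hodge modules.
Dirks--Musta\c{t}\u{a} \cite{DM} reproved the theorem of \cite{BS} by the method of Kashiwara and Lichtin.
Their proof uses the existence of the $V$-filtration, the characteristic variety of a direct image, and holonomicity.
Recently Lee \cite{Le} compared $b$-functions on $X$ with $b$-functions on a resolution for any number of generators.
In place of holonomicity he develops direct images over sheaves of rings attached to the $V$-filtration, and proves a coherence theorem for them.
These two papers are the closest predecessors of the present one.

Here we prove Shibuta's theorems \cite[Theorems 4.3--4.5]{Sh} in full (Theorems \ref{criterion} and \ref{algorithms}) without appealing to any theorem on $D$-modules.
Apart from basic sheaf cohomology and calculus, the proof uses only Hironaka's theorem and Serre's finiteness and vanishing theorems.
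The new part is the proof of Proposition \ref{equation}, an estimate of Lichtin's type.
To each divisor $G=\sum\gamma_iE_i$ supported on $F=\sum a_iE_i$ we attach a vector space $W(G)$, on which the Bernstein--Sato variable $s$ acts.
By Cartan's formula, $a_is+\gamma_i$ maps $W(G)$ into $W(G+E_i)$.
By Serre's theorems, once $-G$ is sufficiently ample, every element of $W(G)$ is an admissible right-hand side for a Bernstein--Sato equation.
Enlarging $G$ one component at a time thus gives the existence of the equation, the rationality of its roots and the sharp bound for them, all at once.

The tools have a history.
Our complex is a logarithmic form of the de Rham complex that computes a direct image, and the idea of following the section $g\,dx$ through it comes from \cite{Ka,Li,DM}.
The residue homotopy is a classical device for logarithmic connections (\cite{De}, \cite[\S2]{EV}).
Twisted logarithmic forms describe nearby cycles in work of Chen--Musta\c{t}\u{a} \cite{CM}, and Musta\c{t}\u{a} \cite{Mu} studied $b$-functions of ideals through the function $\sum f_jy_j$.
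The converse, Proposition \ref{root}, is the integration by parts of \cite{Ko,ELSV,DM}, carried out for several functions.
The algorithms and the statements in Section 4 are Shibuta's, and we include proofs of all the steps.
The last section contains an example worked out by hand.

\section{Preliminaries}
Throughout, $R=\C[x]=\C[x_1,\dots,x_n]$, the ideal $\fa=\langle f_1,\dots,f_r\rangle$ is neither $0$ nor $R$, and $m$ denotes a positive integer unless stated otherwise.
We use multi-index notation.

\subsection{Weyl algebras}
Let $D_X=\C\langle x,\partial_x\rangle$ and $D_Y=\C\langle x,t,\partial_x,\partial_t\rangle$ be the Weyl algebras of $X$ and $Y=X\times\C^r$.
Grade $D_Y$ by $\deg\partial_{t_j}=1$, $\deg t_j=-1$ and $\deg x_k=\deg\partial_{x_k}=0$.
Write $D_0$ for the part of degree $0$, and $V^\ell D_Y$ for the sum of the parts of degree at most $-\ell$.
The operator $\sigma=-\sum_j\partial_{t_j}t_j$ satisfies
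\begin{equation}\label{euler}
\sigma P-P\sigma=(\deg P)P\qquad\text{for homogeneous }P,
\end{equation}
as one checks on the generators. In particular $\sigma$ is central in $D_0$.

Take variables $y_1,\dots,y_r$, and put $\Phi=\sum_jf_jy_j$ and $\theta=\sum_jy_j\,\partial/\partial y_j$.
Let $M=\C(x)[y]\,\delta$, where the symbol $\delta$ is differentiated as if it were $e^{-\Phi}$.
We make $M$ a $D_Y$-module by letting $\partial_{t_j}$ act as $y_j$ and $t_j$ as $-\partial/\partial y_j$.
Thus, for $u\in\C(x)[y]$,
\begin{equation}\label{action}
\begin{aligned}
\partial_{x_k}(u\delta)&=\Bigl(\frac{\partial u}{\partial x_k}-u\frac{\partial\Phi}{\partial x_k}\Bigr)\delta,&
\qquad\partial_{t_j}(u\delta)&=y_ju\,\delta,\\
t_j(u\delta)&=\Bigl(f_ju-\frac{\partial u}{\partial y_j}\Bigr)\delta,&
\sigma(u\delta)&=(\theta u-\Phi u)\,\delta.
\end{aligned}
\end{equation}
The submodule $R[y]\delta$ is the usual module of the graph of $f$, denoted $M_f$ in \cite{Sh}.
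The element $\delta$ is written there as $1\otimes1$ or as $\prod_jf_j^{s_j}$.

Let
\[
A=R[f_iy_j\mid 1\le i,j\le r]=\bigoplus_\nu\fa^{|\nu|}y^\nu .
\]
The monomials $\partial_t^\nu t^\kappa$ form a homogeneous basis of $D_Y$ over $D_X$, and $\partial_t^\nu t^\kappa(g\delta)=gf^\kappa y^\nu\delta$ for $g\in R$. Hence
\begin{equation}\label{Vm}
(V^mD_Y)\,g\delta=D_0\,\fa^mg\,\delta=D_X\,\fa^mgA\,\delta\qquad(m\ge0).
\end{equation}

\subsection{Bernstein--Sato polynomials}
\begin{Definition}[\cite{Sh}]\label{defb}
For $g\in R$, let $b^{(m)}_{\fa,g}(s)$ be the monic generator of the ideal
\[
\{b(s)\in\C[s]\mid b(\sigma)g\delta\in(V^mD_Y)\delta\},
\]
and put $b^{(m)}_\fa=b^{(m)}_{\fa,1}$.
\end{Definition}
We do not assume that this ideal is non-zero; that will be shown in Proposition \ref{equation}.
Since $(V^0D_Y)g\delta=D_0g\delta$ and $\sigma$ is central in $D_0$, the polynomial $b^{(m)}_{\fa,g}$ is also the minimal polynomial of $\sigma$ on the image of $(V^0D_Y)g\delta$ in $(V^0D_Y)\delta/(V^mD_Y)\delta$.
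This is how it is defined in \cite{Sh}.
Multiplying an equation by $h\in R$ shows that
\begin{equation}\label{divides}
b^{(m)}_{\fa,hg}\ \text{ divides }\ b^{(m)}_{\fa,g}.
\end{equation}

\subsection{Multiplier ideals}
By Hironaka's theorem \cite{Hi}, there is a composite $\pi:\tX\to X$ of blow-ups with smooth centers lying over $V(\fa)$ such that
\[
\fa\sO_\tX=\sO_\tX(-F),\qquad F=\sum_ia_iE_i\quad(a_i>0),
\]
and $E=\sum_iE_i$ has simple normal crossings.
Since $\pi$ is an isomorphism outside $E$, we can write $K_{\tX/X}=\sum_ik_iE_i$.
We identify rational functions and rational forms on $X$ and on $\tX$.
For $0\ne g\in R$ put
\[
e_i(g)=k_i+1+\ord_{E_i}(g),\qquad\alpha(g)=\min_i\frac{e_i(g)}{a_i},
\]
and let $\alpha(0)=\infty$.
The inequality $k_i+\ord_{E_i}(g)\ge\lfloor ca_i\rfloor$ means that $e_i(g)>ca_i$. Therefore
\begin{equation}\label{Jalpha}
g\in\J(\fa^c)\iff c<\alpha(g).
\end{equation}
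So the jumping coefficients are the numbers $\alpha(g)$ with $g\neq0$, and $\lct(\fa)=\alpha(1)$. Clearly
\begin{equation}\label{shift}
\alpha(h)\ge\alpha(g)+m\qquad\text{for }h\in\fa^mg.
\end{equation}

Write $|f|^2=\sum_j|f_j|^2$. For every real $c$ we have the familiar criterion (see \cite[\S9.3.D]{La})
\begin{equation}\label{integrable}
|g|^2|f|^{-2c}\text{ is locally integrable on }X\iff c<\alpha(g).
\end{equation}
Indeed, $\pi$ is proper, and after the change of variables the integrand is locally at most a constant times $\prod_i|z_i|^{2(e_i(g)-1-ca_i)}$, where $z_i$ is an equation of $E_i$.
Near a general point of each $E_i$ the two are comparable.

\subsection{Serre's theorems}
Since $X$ is affine, a suitable positive combination of the total transforms of the exceptional divisors of the blow-ups is anti-ample on $\tX$ (see \cite[II.7.10]{Ha}).
It remains so after adding $F$, because $\sO_\tX(-F)$ is globally generated.
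We may therefore fix a divisor $B$ such that
\[
B\text{ is supported on }E,\qquad B\ge F,\qquad -B\text{ is ample}.
\]

Serre's theorems \cite[III.5.2 and III.5.3]{Ha} concern a coherent sheaf $\mathcal G$ and an ample line bundle $\mathcal L$ on a scheme $Z$ projective over a noetherian ring $S$.
They say that $H^0(Z,\mathcal G)$ is a finite $S$-module, and that $H^q(Z,\mathcal G\otimes\mathcal L^N)=0$ for $q>0$ and $N\gg0$.
We use them as follows.

\begin{Lemma}\label{serre}
Let $S$ be a finitely generated $R$-subalgebra of a polynomial ring $R[T_1,\dots,T_l]$.
Let $\sS$ be the image of $\sO_\tX\otimes_RS$ in $\sO_\tX[T_1,\dots,T_l]$, and let $\sF$ be a coherent sheaf on $\tX$.
Then $H^0(\tX,\sF\otimes\sS)$ is a finite $S$-module, and $H^q(\tX,\sF(-NB)\otimes\sS)=0$ for $q>0$ and $N\gg0$.
\end{Lemma}
\begin{proof}
The scheme $Z=\tX\times_X\Spec S$ is projective over $S$, and the pull-back of $\sO_\tX(-B)$ to it is ample.
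The projection $Z\to\tX$ is affine.
Being a quotient module of $\sF\otimes_RS$, the sheaf $\sF\otimes\sS$ is the direct image of a coherent sheaf on $Z$.
Apply Serre's theorems to that sheaf.
\end{proof}

For instance, take $S=\bigoplus_l\fa^lT^l$ and $\sF=\sO_\tX(K_{\tX/X})$.
Then the $S$-module $\bigoplus_l\J(\fa^l)T^l$ is generated in degrees at most some $l_0$, and so
\begin{equation}\label{skoda}
\J(\fa^{l})\subset\fa^{l-l_0}\qquad\text{for all integers }l\ge l_0.
\end{equation}

\section{Roots of generalized Bernstein--Sato polynomials}
We first show that $b^{(m)}_{\fa,g}(-s)$ exists and has no root smaller than $\alpha(g)$.
We then give a condition under which $\alpha(g)$ is itself a root.

\subsection{Construction of a functional equation}
Take variables $\xi_1,\dots,\xi_n$, which will stand for $\partial_{x_1},\dots,\partial_{x_n}$. Let
\[
\sA=\bigoplus_{\nu,\mu}\sO_\tX(-|\nu|F)\,y^\nu\xi^\mu
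\]
be the sheaf of algebras attached to $S=A[\xi]$ in Lemma \ref{serre}.
Both $\Phi$ and $\Psi=\Phi+\sum_kx_k\xi_k$ are global sections of $\sA$.
For an effective divisor $G=\sum_i\gamma_iE_i$ put
\[
C^p(G)=\Omega^p_\tX(\log E)(-G)\otimes\sA .
\]
We work in the Zariski topology, and view sections of $C^p(G)$ as polynomials in $y$ and $\xi$ whose coefficients are rational $p$-forms.
The exterior derivative $d$ acts on the coefficients.
It preserves $C^\bullet(G)$, since each $G+|\nu|F$ is supported on $E$.
In particular $d\Psi$ is a section of $C^1(0)$. Hence the operators
\[
\nabla=d-d\Psi\wedge{},\qquad\sigma=\theta-\Phi
\]
act on $C^\bullet(G)$, and $\nabla^2=0$.
They commute, because the commutators $[d,\Phi]$ and $[\theta,d\Psi\wedge{}]$ both equal $d\Phi\wedge{}$.
So $\sigma$ is an endomorphism of the complex $(C^\bullet(G),\nabla)$.

Write $dx=dx_1\wedge\dots\wedge dx_n$, and define a $\C$-linear map
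\[
\tau:\C(x)[y,\xi]\,dx\to M,\qquad\tau(u\,\xi^\mu dx)=\partial_x^\mu(u\delta)\quad(u\in\C(x)[y]).
\]
By \eqref{action} it commutes with $\sigma$.
If $\omega_k$ is the contraction of $dx$ with $\partial/\partial x_k$, then
\[
\nabla(u\,\xi^\mu\omega_k)=\Bigl(\frac{\partial u}{\partial x_k}-u\frac{\partial\Phi}{\partial x_k}-u\,\xi_k\Bigr)\xi^\mu dx,
\]
so \eqref{action} also gives $\tau\circ\nabla=0$.
Thus $\tau$ is a morphism of complexes from $C^\bullet(G)$ to the constant sheaf $M$ placed in degree $n$.
Taking hypercohomology, we define
\[
W(G)=\operatorname{Image}\bigl(\HH^n(\tX,C^\bullet(G))\longrightarrow M\bigr).
\]
The map in this formula commutes with $\sigma$, and is compatible with the inclusions $C^\bullet(G')\subset C^\bullet(G)$ for $G'\ge G$.
A global section $\omega$ of the last term $C^n(G)$ defines a hypercohomology class, whose image in $M$ is $\tau(\omega)$.

\begin{Lemma}\label{step}
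For each $i$ we have $(a_i\sigma+\gamma_i)\,W(G)\subset W(G+E_i)$.
\end{Lemma}
\begin{proof}
Let $Q^\bullet=C^\bullet(G)/C^\bullet(G+E_i)$, so that $Q^p=C^p(G)\otimes\sO_{E_i}$. In view of the exact sequence
\[
\HH^n(\tX,C^\bullet(G+E_i))\to\HH^n(\tX,C^\bullet(G))\to\HH^n(\tX,Q^\bullet),
\]
it suffices to show that $a_i\sigma+\gamma_i$ is homotopic to zero on $Q^\bullet$.
Contraction with the residue $\Omega^1_\tX(\log E)\otimes\sO_{E_i}\to\sO_{E_i}$ gives globally defined maps $\rho:Q^p\to Q^{p-1}$. We claim that
\[
\nabla\rho+\rho\nabla=a_i\sigma+\gamma_i .
\]

This is a local statement along $E_i$.
Choose coordinates $z_1,\dots,z_n$ with $E=\{z_1\cdots z_l=0\}$ and $E_i=\{z_1=0\}$.
Then $\rho$ is induced by the contraction $\iota_v$ with the vector field $v=z_1\,\partial/\partial z_1$.
If $L_v$ denotes the Lie derivative, Cartan's formula gives
\[
\nabla\iota_v+\iota_v\nabla=L_v-v(\Psi).
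\]
A section of $C^p(G)$ is locally a sum of terms $h\,z^w\eta\,y^\nu\xi^\mu$.
Here $h$ is a regular function, $z^w$ is the monomial defining $G+|\nu|F$, and $\eta$ is a wedge product of some of the forms $dz_1/z_1,\dots,dz_l/z_l,dz_{l+1},\dots,dz_n$. We have
\[
v(h)\in z_1\sO_\tX,\qquad v(z^w)=(\gamma_i+a_i|\nu|)z^w,\qquad L_v\eta=0 .
\]
Hence $L_v$ acts as $\gamma_i+a_i\theta$ on $C^p(G)/z_1C^p(G)=Q^p$.
The case $p=0$, $G=0$ of this computation shows that $v(\Psi)\equiv a_i\theta\Psi=a_i\Phi$ modulo $z_1\sA$.
So $L_v-v(\Psi)$ acts on $Q^p$ as $\gamma_i+a_i(\theta-\Phi)$, as claimed.
\end{proof}

\begin{Lemma}\label{end}
For $N\gg0$ we have $W(NB)\subset(V^mD_Y)\delta$.
\end{Lemma}
\begin{proof}
By Lemma \ref{serre}, the sheaves $C^0(NB),\dots,C^n(NB)$ have no higher cohomology when $N\gg0$.
The hypercohomology is then computed by global sections, and
\[
W(NB)=\tau\bigl(H^0(\tX,C^n(NB))\bigr).
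\]
Now $\Omega^n_\tX(\log E)=\sO_\tX(K_{\tX/X}+E)\,dx$ and $NB-E\ge(N-1)F$.
So in a global section of $C^n(NB)$ the coefficient of $y^\nu\xi^\mu dx$ belongs to $\J(\fa^{N-1+|\nu|})$.
By \eqref{skoda} it belongs to $\fa^{m+|\nu|}$ as soon as $N>m+l_0$.
Therefore $W(NB)\subset D_X\fa^mA\,\delta$, which is $(V^mD_Y)\delta$ by \eqref{Vm}.
\end{proof}

\begin{Proposition}\label{equation}
Let $0\ne g\in R$. For $N\gg0$, write $NB=\sum_iN_iE_i$. Then
\[
\prod_i\ \prod_{j=e_i(g)}^{N_i-1}(a_i\sigma+j)\cdot g\delta\ \in\ (V^mD_Y)\delta .
\]
In particular $b^{(m)}_{\fa,g}$ exists, and every root of $b^{(m)}_{\fa,g}(-s)$ is a rational number not smaller than $\alpha(g)$.
\end{Proposition}
\begin{proof}
Let $G=\sum_ie_i(g)E_i$.
The form $g\,dx$ is a global section of $C^n(G)$, so $g\delta=\tau(g\,dx)$ lies in $W(G)$.
Take $N$ so large that $NB\ge G$ and Lemma \ref{end} holds.
Pass from $G$ to $NB$ by adding one component at a time, and apply Lemma \ref{step} at each step.
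\end{proof}

\subsection{The smallest root}
\begin{Proposition}\label{root}
Let $0\ne g\in R$, and let $\fb\subset R$ be an ideal such that $\alpha(h)>\alpha(g)$ for all $h\in\fb$.
If $b(s)\in\C[s]$ satisfies $b(\sigma)g\delta\in D_X\fb A\,\delta$, then $b(-\alpha(g))=0$.
\end{Proposition}
\begin{proof}
For $\lambda\in\C$ consider the following functions on $\C^r\setminus\{0\}$:
\[
\varphi_\nu=(-\partial_t)^\nu|t|^{2\lambda}
=(-1)^{|\nu|}\lambda(\lambda-1)\cdots(\lambda-|\nu|+1)\,\bar t^{\,\nu}|t|^{2\lambda-2|\nu|}.
\]
Define $\Lambda:R[y]\delta\to C^\infty(X\setminus V(\fa))$ by $\Lambda(hy^\nu\delta)=h\cdot(\varphi_\nu\circ f)$.
By \eqref{action} and the chain rule, $\Lambda$ is $D_X$-linear.
Since $\sum_jt_j\partial_{t_j}\varphi_\nu=(\lambda-|\nu|)\varphi_\nu$, we also have $\Lambda\circ\sigma=\lambda\Lambda$.

By hypothesis, $b(\sigma)g\delta$ is a finite sum of terms $\partial_x^\mu(hf^\kappa y^\nu\delta)$ with $h\in\fb$ and $|\kappa|=|\nu|$.
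Applying $\Lambda$ gives an identity
\[
b(\lambda)\,g\,|f|^{2\lambda}=\sum_lp_l(\lambda)\,\partial_x^{\mu_l}\bigl(h_l\,\beta_l\,|f|^{2\lambda}\bigr).
\]
Here the $p_l$ are polynomials, $h_l\in\fb$, and each $\beta_l$ has the form $f^\kappa\bar f^{\,\nu}/|f|^{2|\nu|}$, so that $|\beta_l|\le1$.
For $\re\lambda\gg0$, the functions $\beta_l|f|^{2\lambda}$, extended by zero, have as many continuous derivatives on $X$ as we need.
The identity then holds on all of $X$.

Put $\alpha=\alpha(g)$.
By \eqref{integrable} there is a smooth function $\chi\ge0$ with compact support such that $\int\chi|g|^2|f|^{-2\alpha}=\infty$.
Multiply the identity by $\chi\bar g$ and integrate by parts.
As $\partial_{x_k}\bar g=0$, we obtain, for $\re\lambda\gg0$,
\begin{equation}\label{parts}
b(\lambda)\int\chi\,|g|^2|f|^{2\lambda}
=\sum_lp_l(\lambda)\int\bigl((-\partial_x)^{\mu_l}\chi\bigr)\,\bar g\,h_l\,\beta_l\,|f|^{2\lambda}.
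\end{equation}
The integral on the left is holomorphic for $\re\lambda>-\alpha$.
Choose $\varepsilon>0$ with $\alpha+3\varepsilon<\alpha(h_l)$ for all $l$. We have
\[
2|gh_l|\,|f|^{-2(\alpha+\varepsilon)}\le|g|^2|f|^{-2(\alpha-\varepsilon)}+|h_l|^2|f|^{-2(\alpha+3\varepsilon)},
\]
and both summands are locally integrable by \eqref{integrable}.
So the right-hand side of \eqref{parts} is holomorphic for $\re\lambda>-\alpha-\varepsilon$, and \eqref{parts} holds whenever $\re\lambda>-\alpha$.
Let $\lambda$ decrease to $-\alpha$ along the real axis.
The right-hand side stays bounded, while the integral on the left tends to $\infty$ by Fatou's lemma.
Hence $b(-\alpha)=0$.
\end{proof}

\section{Algorithms for computing multiplier ideals}
The two propositions give the membership criterion on which the algorithms depend.

\begin{Theorem}[{\cite[Theorem 4.3]{Sh}}]\label{criterion}
{\rm(i)} For $0\le c<\lct(\fa)+m$,
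\[
\J(\fa^c)=\{g\in R\mid\text{every root of }b^{(m)}_{\fa,g}(-s)\text{ is greater than }c\}.
\]
{\rm(ii)} The smallest root of $b^{(m)}_\fa(-s)$ is $\lct(\fa)$, and every jumping coefficient in $[\lct(\fa),\lct(\fa)+m)$ is a root of $b^{(m)}_\fa(-s)$.
\end{Theorem}
\begin{proof}
The element $g=0$ lies in both sides of (i), so let $g\ne0$.
By Proposition \ref{equation}, all roots of $b^{(m)}_{\fa,g}(-s)$ are at least $\alpha(g)$.
If $\alpha(g)<\lct(\fa)+m$, then \eqref{Vm} and \eqref{shift} allow us to apply Proposition \ref{root} with $\fb=\fa^m$, and so $\alpha(g)$ is a root.
Thus all roots exceed $c$ when $c<\alpha(g)$, and some root does not when $\alpha(g)\le c$.
By \eqref{Jalpha} this proves (i).
Taking $g=1$ gives the first assertion of (ii).
The second follows from \eqref{divides}, because each jumping coefficient is of the form $\alpha(g)$.
\end{proof}

It remains to express the criterion by elimination.
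Let $u_1,u_2,s$ be central variables, and let $I_f$ be the left ideal of $D_Y[u_1,u_2]$ generated by
\[
t_ju_1-f_j\ \ (1\le j\le r),\qquad
u_1\partial_{x_k}+\sum_j\frac{\partial f_j}{\partial x_k}\partial_{t_j}\ \ (1\le k\le n),\qquad
u_1u_2-1 .
\]
Following \cite{Sh}, put
\[
I_{f,1}=I_f\cap D_Y,\qquad
J_f(m)=D_Y[s]\bigl(I_{f,1}+\fa^m+\langle s-\sigma\rangle\bigr)\cap\C[x,s].
\]
Each of these intersections is computed by one Gr\"obner basis for an elimination order (see \cite{SST}).

\begin{Lemma}\label{elimination}
$J_f(m)=\{p(x,s)\in\C[x,s]\mid p(x,\sigma)\delta\in(V^mD_Y)\delta\}$.
\end{Lemma}
\begin{proof}
Let $I\subset D_Y$ be the left ideal generated by the operators $t_j-f_j$ and $\partial_{x_k}+\sum_j(\partial f_j/\partial x_k)\partial_{t_j}$.
It annihilates $\delta$.
The space $R[\partial_t]+I$ contains $1$ and is stable under left multiplication by the generators of $D_Y$, so it equals $D_Y$.
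No non-zero element of $R[\partial_t]$ annihilates $\delta$. Hence $I=\Ann_{D_Y}\delta$.

Work modulo $u_1u_2-1$, that is, in $D_Y[u_1^{\pm1}]$.
Consider the automorphism that fixes $u_1$ and multiplies each element of $D_Y$ of degree $\ell$ by $u_1^\ell$.
Up to units, it sends the generators of $I_f$ to those of $I$.
So an operator $P\in D_Y$ with homogeneous parts $P_\ell$ lies in $I_f$ if and only if $\sum_\ell P_\ell u_1^\ell\in I[u_1^{\pm1}]$.
In other words, $I_{f,1}$ is spanned by the homogeneous operators that annihilate $\delta$.

The left ideal $L=I_{f,1}+D_Y\fa^m$ is therefore homogeneous, and its part of degree $0$ is $(I\cap D_0)+D_0\fa^m$.
By \eqref{euler} we have $L\sigma\subset L$.
The left $D_Y$-linear map $D_Y[s]\to D_Y$, $\sum_lP_ls^l\mapsto\sum_lP_l\sigma^l$, thus sends $L[s]$ onto $L$.
Its kernel is $D_Y[s](s-\sigma)$, by division with remainder.
It follows that $p\in J_f(m)$ if and only if $p(x,\sigma)\in L$.
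As $p(x,\sigma)$ has degree $0$, this means that $p(x,\sigma)\delta\in D_0\fa^m\delta$, and \eqref{Vm} finishes the proof.
\end{proof}

\begin{Theorem}[Algorithms for multiplier ideals, {\cite[Theorems 4.4 and 4.5]{Sh}}]\label{algorithms}
Let $J_f(m)=\bigcap_i\fq_i$ be a primary decomposition, and let $c_1,\dots,c_\ell$ be the distinct roots of $b^{(m)}_\fa(-s)$.

\noindent{\rm(i)} For each $g\in R$, the ideal $(J_f(m):g)\cap\C[s]$ is generated by $b^{(m)}_{\fa,g}(s)$.

\noindent{\rm(ii)} Each $\fq_i\cap\C[s]$ is generated by a power of a linear polynomial $s+c(i)$, and the set of all $c(i)$ is $\{c_1,\dots,c_\ell\}$.

\noindent{\rm(iii)} Let $0\le c<\lct(\fa)+m$, and put $p_c=\prod_{c_j>c}(s+c_j)$. Then
\[
\J(\fa^c)=(J_f(m):p_c^\infty)\cap R=R\cap\bigcap_{c(i)\le c}\fq_i .
\]
\end{Theorem}
\begin{proof}
(i) This is Lemma \ref{elimination} for $p=b(s)g(x)$.

(ii) The ideals $\fq_i\cap\C[s]$ are primary, and by (i) their intersection is generated by the non-zero polynomial $b^{(m)}_\fa$. Both assertions follow.

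(iii) By \eqref{divides}, the roots of $b^{(m)}_{\fa,g}(-s)$ are among the $c_j$.
So Theorem \ref{criterion} says that $g\in\J(\fa^c)$ if and only if $b^{(m)}_{\fa,g}$ divides a power of $p_c$.
By (i) this is the first equality.
A power of $p_c$ lies in $\fq_i$ exactly when $c(i)>c$.
Hence $\fq_i:p_c^\infty$ is the unit ideal if $c(i)>c$ and is $\fq_i$ otherwise, which gives the second equality.
\end{proof}

\begin{Remark}
The global membership test of \cite{BMS} also follows from Section 3.
It concerns the monic polynomial $b_{\fa,g}$ of least degree with $b_{\fa,g}(\sigma)g\delta\in(V^1D_Y)g\delta$, where $g\neq0$.
For $h\in R$, the operator $\partial_{x_k}+\sum_j(\partial f_j/\partial x_k)\partial_{t_j}\in V^{-1}D_Y$ sends $h\delta$ to $(\partial h/\partial x_k)\delta$.
If $g$ has total degree $e$, it follows that $\delta\in(V^{-e}D_Y)g\delta$, and so $(V^{e+1}D_Y)\delta\subset(V^1D_Y)g\delta$.
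Thus $b_{\fa,g}$ exists and divides $b^{(e+1)}_{\fa,g}$.
Proposition \ref{equation}, together with Proposition \ref{root} for $\fb=\fa g$, shows that the roots of $b_{\fa,g}(-s)$ are rational and that the smallest is $\alpha(g)$.
Hence, for every $c\ge0$, we have $g\in\J(\fa^c)$ if and only if all these roots exceed $c$.
\end{Remark}

\section{An example}
\begin{Example}
Let $\fa=\langle x_1,\dots,x_n\rangle$, and let $\pi$ be the blow-up of the origin.
Then $F=E$ and $K_{\tX/X}=(n-1)E$, and we can take $B=E$.
If $g$ vanishes to order $e$ at the origin, then $\alpha(g)=n+e$.

In this case $\Omega^1_\tX(\log E)=\bigoplus_k\sO_\tX(E)\,dx_k$.
So for $N\ge1$, each $C^p(NE)$ is a direct sum of line bundles $\sO_\tX(lE)$ with $l\le n-1$, and these have no higher cohomology.
Moreover $H^0(\tX,C^n((n+m)E))=\fa^mA[\xi]\,dx$.
Hence the conclusion of Lemma \ref{end} holds with $N=n+m$.
For $e<m$, the proof of Proposition \ref{equation} now shows that $b^{(m)}_{\fa,g}$ divides
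\[
(s+n+e)(s+n+e+1)\cdots(s+n+m-1).
\]
For $0\le j<m-e$, Proposition \ref{root} shows that $s+n+e+j$ divides $b^{(m)}_{\fa,x_1^jg}$, and so it divides $b^{(m)}_{\fa,g}$ by \eqref{divides}.
The displayed product is therefore exactly $b^{(m)}_{\fa,g}$.

Finally, $g=x_1^m$ has $b^{(m)}_{\fa,g}=1$ but does not lie in $\J(\fa^{n+m})$.
So the range $c<\lct(\fa)+m$ in Theorem \ref{criterion} cannot be enlarged.
\end{Example}

\end{document}
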